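\documentclass[centertags,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\fO{{\mathfrak O}}
\def\fa{{\mathfrak a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On unit values of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>3$ be the characteristic of $\F_q$, let $a\in\F_q^*$, and let $n>1$. The Kloosterman sum $K_{q^n}(a)$ is known to differ from $-1$. We show that it is not even a unit of $\Z[\zeta_p]$, except possibly when $n$ is a power of two and $p\equiv\pm1\pmod 8$. In that case there are at most finitely many exceptions for each $p$, and for almost all $p$ an exception must have $q^n\le p^{10}$. There are no exceptions if $p$ is large and the $2$-part of the relative class number of $\Q(\zeta_p)$ is bounded by a fixed power of $p$. This extends results of Moisio and of Kononen, Rinta-aho and V\"a\"an\"anen.
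\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, let $n\ge1$, and put $\zeta=\zeta_p=e^{2\pi i/p}$. With $\Tr$ standing for the absolute trace of $\F_{q^n}$, the Kloosterman sum at $a\in\F_{q^n}^*$ is the algebraic integer
\[
K_{q^n}(a)=\sum_{x\in\F_{q^n}^*}\zeta^{\Tr(x+ax^{-1})}.
\]
Points where it equals $-1$ give rise to bent functions of Dillon type, and the subfield conjecture asked whether such a point can lie in a proper subfield. After partial results by Charpin and Gong~\cite{CG} and Shparlinski~\cite{S}, this was settled by Lison\v ek and Moisio for $p\le3$ and by Moisio for $p>3$.

\begin{thm}[{\rm\cite{LM,M}}]\label{t:subfield}
If $n>1$, $a\in\F_q^*$ and $q^n\ne16$, then $K_{q^n}(a)\ne-1$.
\end{thm}

Kononen, Rinta-aho and V\"a\"an\"anen then found a congruence for the rational values of Kloosterman sums, which makes the subfield hypothesis unnecessary when $p>3$.

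\begin{thm}[{\rm\cite{KRV}}]\label{t:KRV}
If $p>3$ and $a\in\F_q^*$, then $K_q(a)\ne-1$.
\end{thm}

For $p=2$ and $p=3$ the sums in Theorem~\ref{t:subfield} are rational integers, congruent to $-1$ modulo $4$ and $3$ respectively. So in these characteristics the theorem says exactly that $K_{q^n}(a)$ is not a \emph{unit}. For $p>3$ the ring $\Z[\zeta]$ has infinitely many units, and some do occur as Kloosterman sums, for instance $K_5(1)=(3-\sqrt5)/2$. We therefore propose the following stronger form of the subfield conjecture, in which the hypothesis $n>1$ cannot be dropped.

\begin{conj}\label{c:unit}
If $n>1$, $a\in\F_q^*$ and $q^n\ne16$, then $K_{q^n}(a)$ is not a unit of $\Z[\zeta]$.
\end{conj}

Our main result is the following.

\begin{thm}\label{t:main}
Let $p>3$, $a\in\F_q^*$ and $n\ge1$. Suppose that $K_{q^n}(a)$ is a unit. Then
\begin{enumerate}
\item[(i)] $K_{q^n}(a)$ has degree $(p-1)/2$ over $\Q$;
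\item[(ii)] $n\in\{1,2,4,8,\dots\}$, and $K_{q^m}(a)$ is not a unit for any $m\ne n$;
\item[(iii)] if $n>1$, then $p\equiv\pm1\pmod8$ and $q^n\le c^{\,p}$, where $c$ is an absolute constant.
\end{enumerate}
\end{thm}

Part (i) contains Theorem~\ref{t:KRV}, and hence the main theorem of~\cite{M}. By (ii) and (iii), Conjecture~\ref{c:unit} holds for all $p$ if $n$ is not a power of two, and for all $n$ if $p\equiv\pm3\pmod 8$. In any given characteristic it has at most finitely many counterexamples.

We have not been able to settle the remaining case completely, but the next two theorems narrow it considerably. Let $\nu(m)$ be the number of distinct prime factors of $m$, and let $h_p^-$ be the relative class number of $\Q(\zeta)$.

\begin{thm}\label{t:almost}
Let $p$ be a sufficiently large prime with $\nu(p-1)\le1.4\log\log p$. If $n>1$, $a\in\F_q^*$ and $q^n>p^{10}$, then $K_{q^n}(a)$ is not a unit.
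\end{thm}

Erd\H os~\cite{E} showed that $\nu(p-1)$ has normal order $\log\log p$, so Theorem~\ref{t:almost} applies to a set of primes of relative density one.

\begin{thm}\label{t:class}
For every $C>0$ there is a $p_0(C)$ with the following property. If $p>p_0(C)$ and the largest power of $2$ dividing $h_p^-$ is at most $p^C$, then Conjecture~\ref{c:unit} holds in characteristic $p$ for all $q$, $n$ and $a$.
\end{thm}

We expect the class number hypothesis to hold for all $p$ with a suitable $C$, but we cannot prove this. It would leave at most finitely many counterexamples altogether.

Theorem~\ref{t:main} is proved by computing the norm of $K_{q^n}(a)$ modulo a power of $p$ and modulo $4$. A similar expansion of norms was applied to the unit equation in~\cite{FKS,T}. For the other two theorems we note that a counterexample yields units of small height which are $p$-adically very close to $1$. If $q\ge p^6$, a version of Kummer's lemma and the box principle give a product of them which is a very high power, and this contradicts a lower bound for heights. This step is modelled on counting arguments from Mih\u ailescu's work on Catalan's equation (see~\cite{B}). If $q\le p^5$, quadratic reciprocity restricts the signs of the conjugates of the counterexample in a way that the Sato--Tate law forbids.

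The following reduction is used throughout.

\begin{rem}\label{r:reduction}
If $m\mid n$, we may replace $(q,n)$ by $(q^m,n/m)$ without changing $q^n$ or $K_{q^n}(a)$. In particular, for even $n$ it suffices to treat $n=2$.
\end{rem}

\section{Proof of Theorem~\ref{t:main}}

From now on $p>3$ and $a\in\F_q^*$. Put $d=(p-1)/2$, $\lambda=1-\zeta$ and $\eta_t=\zeta^t+\zeta^{-t}$. Let $F=\Q(\eta_1)$, let $\cO$ be its ring of integers, and let $N$ be the norm from $F$ to $\Q$. The numbers $\eta_1,\dots,\eta_d$ are units and form a $\Z$-basis of $\cO$. The automorphisms $\sigma_t:\zeta\mapsto\zeta^t$ identify $G=\F_p^*/\{\pm1\}$ with the Galois group of $F$. We have $\sigma_tK_{q^n}(a)=K_{q^n}(t^2a)$, so that
\[
A_n:=-K_{q^n}(a)\in\cO.
\]
Clearly $A_n\equiv1\pmod\lambda$, whence $N(A_n)\equiv1\pmod p$. Therefore
\begin{equation}\label{e:norm}
A_n\text{ is a unit if and only if }N(A_n)=1.
\end{equation}
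As in~\cite{M}, we start from a formula of Carlitz. We shall also use Weil's bound $|\sigma_tA_1|\le2\sqrt q$.

\begin{thm}[{\rm\cite{C}}]\label{t:Carlitz}
We have $A_n=D_n(A_1,q)$, where
\[
D_n(x,q)=x^n+\sum_{j=1}^{\lfloor n/2\rfloor}\frac nj\binom{n-j-1}{j-1}(-q)^jx^{n-2j}\in\Z[x]
\]
is the Dickson polynomial. Equivalently, if $A_1=2\sqrt q\cos\vartheta$, then $A_n=2q^{n/2}\cos n\vartheta$.
\end{thm}

\begin{lemma}\label{l:two}
If $n>1$, then $A_1$ and $A_n$ are not both units.
\end{lemma}

\begin{proof}
Suppose that they are. By Theorem~\ref{t:Carlitz}, $A_n/A_1^n=1-nqy$ with
\[
y=\sum_{j=1}^{\lfloor n/2\rfloor}\binom{n-j-1}{j-1}\frac{(-q)^{j-1}}jA_1^{-2j}.
\]
For $j\ge2$ the number $q^{j-1}/j$ has positive $p$-adic valuation. Hence $y$ is integral at $\lambda$ and $y\equiv1\pmod\lambda$, and so the trace of $y$ from $F$ to $\Q$ is congruent to $d$ modulo $p$. Expanding the norm gives $N(1-nqy)=1-nqz$ with a $p$-integral rational number $z\equiv d\not\equiv0\pmod p$. But $N(1-nqy)=1$ by~\eqref{e:norm}.
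\end{proof}

The next lemma is an elementary parity observation, for which we claim no novelty. It already implies Theorem~\ref{t:KRV}; compare~\cite{KRV}.

\begin{lemma}\label{l:parity}
Either $A_n\in2\cO$, or $A_n\equiv\eta_t\pmod{2\cO}$ for some $t\in\F_p^*$.
\end{lemma}

\begin{proof}
The involution $x\mapsto a/x$ preserves the terms of $K_{q^n}(a)$, so only its fixed points matter modulo $2$. Either there are none, or they are $\pm b$ with $b^2=a$. In the second case they contribute $\zeta^t+\zeta^{-t}$ with $t=\Tr(2b)$, which is $2$ if $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) A unit is not in $2\cO$, so $A_n\equiv\eta_t\pmod 2$ for some $t\in\F_p^*$. The $d$ conjugates of $\eta_t$ are distinct modulo $2$, and hence so are those of $A_n$.

(ii) Suppose that $n=\ell m$ with $\ell>1$ odd. Then $A_n=D_\ell(A_m,q^m)$ is divisible by $A_m$, so $A_m$ is a unit too. This contradicts Lemma~\ref{l:two} over $\F_{q^m}$. Thus $n$ is a power of two. Of two distinct powers of two one divides the other, so the same lemma gives the second assertion.

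(iii) By (ii) and Remark~\ref{r:reduction} we may take $n=2$. Write $A=A_1$ and $u=A_2=A^2-2q$. Since $u$ is a unit, $A\notin2\cO$. After multiplying $a$ by a square in $\F_p^*$, which replaces $A$ by a conjugate, Lemma~\ref{l:parity} gives
\begin{equation}\label{e:cong}
A\equiv\eta_1\pmod2,\qquad u\equiv\eta_1^2-2=\eta_2\pmod4.
\end{equation}
Now $N(\eta_2)=\pm1$ and $N(\eta_2)\equiv2^d\pmod p$, so $N(\eta_2)$ is the Legendre symbol $(\frac2p)$. By~\eqref{e:norm} and~\eqref{e:cong}, $(\frac2p)\equiv1\pmod4$. Hence $p\equiv\pm1\pmod8$.

It remains to bound $q$. Put $s=\sqrt{2q}$, and write $q=p^{2k}q_0$ with $q_0\in\{1,p\}$. We have $\prod_{t\in G}(\sigma_tA\pm s)=X\pm Ys$ with $X,Y\in\Z$. Modulo $p$, the integer $Y$ is congruent to the $(d-1)$st elementary symmetric function of the $\sigma_tA$, and hence to $d$. Thus
\[
Y\ne0,\qquad X^2-2qY^2=N(u)=1,\qquad |X|+|Y|s\le(4\sqrt q)^d.
\]
Let $\varepsilon>e$ be the fundamental solution of $x^2-2q_0y^2=1$. It is classical that $\log\varepsilon=O(\sqrt{q_0}\log 2q_0)$, see~\cite{Hua}. Then $|X|+|Y|s=\varepsilon^m$ with $1\le m\le d\log(4\sqrt q)$, and $\varepsilon^{2m}-1=2|Y|s\varepsilon^m$ is divisible by $p^k$.

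Let $v$ be a valuation of $\Q(s)$ with $v(p)=1$. Put $\gamma=\varepsilon^{2(p-1)}$ if $q_0=1$, in which case $p$ splits in $\Q(s)$, and put $\gamma=\varepsilon^2$ if $q_0=p$. In both cases $\log\gamma=O(p)$ and $v(\gamma-1)\ge1/2>1/(p-1)$. It follows that
\[
k\le v(\gamma^m-1)=v(\gamma-1)+v(m).
\]
The norm of $\gamma-1$ is a nonzero integer of absolute value less than $\gamma$. Therefore
$\sqrt{q/p}\le p^k\le\gamma m\le\gamma d\log(4\sqrt q)$, and so $\log q=O(p)$.
\end{proof}

\section{Proof of Theorem~\ref{t:almost}}

By Theorem~\ref{t:main} and Remark~\ref{r:reduction}, we may assume for the rest of the paper that $n=2$, that $u=A^2-2q$ is a unit, and that~\eqref{e:cong} holds. Write $q=p^r$. In this section we have to show that $r\le5$.

Since $2$ is unramified in $F$, the number $s=\sqrt{2q}$ generates a totally real quadratic extension $M$ of $F$. We let $G$ act on $M$ by fixing $s$. Let $E$ be the group of units of $M$ with norm $1$ to $F$, taken modulo $\pm1$. By Dirichlet's unit theorem, $E$ is free abelian of rank $d$. Both $A+s$ and $A-s$ divide $u$, so
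\[
\delta=\frac{A+s}{A-s}=1+\frac{2s}{A-s}
\]
defines an element of $E$. Let $\Gamma\subseteq E$ be the group generated by the $\sigma_t\delta$, and let $R$ be its rank. We first show that $r\le5$ whenever $R$ is close to $d$.

Let $\xi=e^{2\pi i/8}$, and complete $\Q(\zeta,\xi)\supset M$ at a prime above $p$. The ring of integers of the completion is $\fO=W[\zeta]$, where $W=\Z_p[\xi]$ is unramified of degree at most $2$ over $\Z_p$. Let $U$ be the quotient of $\fO^*$ by its roots of unity. It is a free $\Z_p$-module, which we write multiplicatively. The next lemma takes the place of the regularity assumption in Kummer's lemma.

\begin{lemma}\label{l:regular}
For large $p$, the image of $E$ in $U/U^p$ has dimension at least $0.45d$ over $\F_p$.
\end{lemma}

\begin{proof}
For $x=f(\zeta)\in\fO^*$ with $f\in W[X]$, Kummer's logarithmic derivative $\partial x=\zeta f'(\zeta)/f(\zeta)$ is well defined modulo the different $(\lambda^{p-2})$ of $\fO/W$. It is a homomorphism which kills $p$th powers and sends roots of unity into $\F_p$. So it induces a linear map from $U/U^p$ to $V=(\fO/\lambda^{p-2})/\F_p$.

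Put $\iota=1$ if $\sqrt q\in F$, and $\iota=i$ otherwise. In the second case $r$ is odd and $p\equiv3\pmod4$. For $1\le t\le d$ let $\omega=\iota\zeta^t$ and
\[
\varepsilon_t=\frac{\omega+\omega^{-1}+\sqrt2}{\omega+\omega^{-1}-\sqrt2}
=\frac{(\omega-\xi^3)(\omega-\xi^5)}{(\omega-\xi)(\omega-\xi^7)}.
\]
The numbers $\omega\xi^{-j}$ with $j$ odd are primitive $8p$th roots of unity, so $\varepsilon_t$ is a unit. Moreover $\varepsilon_t=(\kappa+s)/(\kappa-s)$ with $\kappa=(\omega+\omega^{-1})\sqrt q\in F$. Hence $\varepsilon_t$ defines an element of $E$. We compute $\partial\varepsilon_t=tL_t$, where
\[
L_t=-\frac12\sum_{j=1,3,5,7}\Big(\frac2j\Big)\frac{\omega\xi^{-j}+1}{\omega\xi^{-j}-1}
=-2\sqrt2\,\frac{\omega-\omega^{-1}}{\omega^2+\omega^{-2}}.
\]
By a theorem of Chowla and Okada~\cite{O}, the numbers $\cot(\pi m/8p)$ with $0<m<4p$ and $\gcd(m,8p)=1$ are linearly independent over $\Q$. No two of the $4d$ roots of unity $\iota\zeta^t\xi^{-j}$ are equal or inverse to each other. So the first expression shows that $L_1,\dots,L_d$ are linearly independent over $\Q$.

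The second expression shows that $L_t=\beta\sigma_t(g)$, where $\beta\in W^*$ does not depend on $t$ and
\[
g=\frac{\zeta^3\mp\zeta}{1+\zeta^4}=(\zeta^3\mp\zeta)\sum_{j=0}^{d}\zeta^{8j}.
\]
The coordinates of $\sigma_1g,\dots,\sigma_dg$ in the basis $\zeta,\dots,\zeta^{p-1}$ thus form an integer matrix of rank $d$ with entries bounded by $4$. By Hadamard's inequality it has a nonzero $d\times d$ minor of absolute value at most $(4\sqrt d)^d$. If the matrix has rank $d'$ modulo $p$, then $p^{d-d'}$ divides this minor. Hence $d'\ge d/2-d\log4/\log p$. Finally, multiplication by $\beta$ maps $\Z[\zeta]/p$ to $V$ with a kernel of dimension at most $2$. So the $\partial\varepsilon_t$ span a subspace of $V$ of dimension at least $d'-2\ge0.45d$.
\end{proof}

Let $h$ denote the absolute logarithmic Weil height. We recall a theorem of Schinzel.

\begin{thm}[{\rm\cite{Sch}}]\label{t:Schinzel}
A totally real algebraic number $w\ne0,\pm1$ satisfies $h(w)\ge\frac12\log\frac{1+\sqrt5}2>0.24$.
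\end{thm}

\begin{lemma}\label{l:key}
If $p$ is large and $R\ge0.95d$, then $r\le5$.
\end{lemma}

\begin{proof}
Suppose that $k=\lfloor r/2\rfloor\ge3$, and let $H$ be the kernel of $E\to U/U^{p^k}$. Elements of $U$ which are independent in $U/U^p$ are part of a $\Z_p$-basis. So Lemma~\ref{l:regular} gives $[E:H]\ge p^{0.45kd}$, that is, $[H:E^{p^k}]\le p^{0.55kd}$.

Every $\sigma_t\delta$ lies in $1+p^k\fO$. This group contains $1+p^k\lambda^2\fO=(1+\lambda^2\fO)^{p^k}$ with index at most $p^4$. Hence $[\Gamma:\Gamma\cap H]\le p^4$, and
\[
[\Gamma:\Gamma\cap E^{p^k}]\le p^{0.55kd+4}\le p^{0.6kR}.
\]
Choose $R$ independent elements $\delta_1,\dots,\delta_R$ among the $\sigma_t\delta$. By the box principle there are integers $m_j$, not all zero, with $|m_j|\le p^{0.6k}$ and
\[
\delta_1^{m_1}\cdots\delta_R^{m_R}=\pm w^{p^k}
\]
for some unit $w$ of $M$. By independence, $w\ne\pm1$.

Each $\delta_j$ is a quotient of two algebraic integers whose conjugates are at most $4\sqrt q\le p^{2k}$ in absolute value, so $h(\delta_j)\le2k\log p$. Theorem~\ref{t:Schinzel} now yields
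\[
0.24\,p^k\le p^kh(w)\le d\,p^{0.6k}\cdot2k\log p.
\]
Since $0.4k-1\ge k/15$ for $k\ge3$, we get $(p^k)^{1/15}\le5\log(p^k)$. This is false once $p$ exceeds an absolute constant.
\end{proof}

To estimate $R$ we work modulo $2$. Let $\fa$ be the ideal of all $\theta\in\Z[G]$ with $\delta^\theta=\pm1$. Then $\Z[G]/\fa\cong\Gamma$ is free abelian of rank $R$.

\begin{lemma}\label{l:relation}
If $\theta=\sum_t\theta_t\sigma_t\in\fa$, then $x=\sum_t\theta_t\eta_t^{-1}$ lies in $2\cO$.
\end{lemma}

\begin{proof}
In the ring of integers of $M$, \eqref{e:cong} gives $(A-s)^{-1}\equiv\eta_1^{-1}$ modulo the ideal $(2,s)$. Hence $\delta\equiv1+2s\eta_1^{-1}\pmod4$, and so $\pm1=\delta^\theta\equiv1+2sx\pmod4$. The minus sign would give $sx\equiv1\pmod2$, which is impossible since $s^2=2q$. Thus $sx\equiv0\pmod2$, and squaring gives $x^2\in2\cO$. As $2$ is unramified in $F$, the claim follows.
\end{proof}

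\begin{lemma}\label{l:sparse}
Let $T\subseteq G$ have $m\ge1$ elements, where $(2m)^m<p$. Then $\sum_{t\in T}\eta_t^{-1}\notin2\cO$.
\end{lemma}

\begin{proof}
By the box principle there is a $z\in\F_p^*$ such that $zt\equiv\pm n_t\pmod p$ with $0<n_t<p/2m$ for all $t\in T$. The $n_t$ are distinct. Applying $\sigma_z$ to the sum and multiplying by $\prod_t(1+\zeta^{2n_t})$, we obtain $P(\zeta)$, where
\[
P(X)=\sum_{t\in T}X^{n_t}\prod_{t'\in T,\ t'\ne t}(1+X^{2n_{t'}}).
\]
This polynomial has degree at most $p-2$, and its lowest coefficient is $1$. Hence $P(\zeta)\notin2\Z[\zeta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:almost}]
By Lemma~\ref{l:key} it suffices to show that $d-R=o(d)$. Let $\sigma$ generate $G$. The algebra $\Q[G]$ is the product of the fields $\Q(\zeta_e)$ with $e\mid d$, and $\fa\otimes\Q$ is the product of those with $e$ in some set $\mathcal E$. For $e\in\mathcal E$ consider
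\[
\theta_e=(1+\sigma^e+\dots+\sigma^{d-e})\prod_{\ell\mid e}(1-\sigma^{e/\ell}),
\]
where $\ell$ runs over primes. Every character of $G$ whose order is not $e$ vanishes on $\theta_e$. Hence $\theta_e\in\fa\otimes\Q$, and $\theta_e\in\fa$ because $\Z[G]/\fa$ is torsion free.

The subset sums of the numbers $e/\ell$ are distinct modulo $e$. So $\theta_e$ is a sum, with signs, of $m=2^{\nu(e)}d/e$ distinct elements of $G$, and Lemmas~\ref{l:relation} and~\ref{l:sparse} give $(2m)^m\ge p$. For large $p$ this implies $m>(\log p)^{0.99}$, whereas $2^{\nu(e)}\le(\log p)^{0.98}$ by hypothesis. Thus $d/e>D:=(\log p)^{0.01}$ for all $e\in\mathcal E$.

Exactly $\varphi(e)$ integers $j\in[1,d]$ satisfy $\gcd(j,d)=d/e$. Therefore
\[
d-R=\sum_{e\in\mathcal E}\varphi(e)\le\frac1{\log D}\sum_{j=1}^d\log\gcd(j,d)\le\frac d{\log D}\sum_{\ell\mid d}\frac{\log\ell}{\ell-1}.
\]
The last sum is at most $\sum_{j=2}^{\nu(d)+1}\frac{\log j}{j-1}=O((\log\log\log p)^2)$, which is $o(\log D)$.
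\end{proof}

\section{Proof of Theorem~\ref{t:class}}

We keep the assumptions and notation of the previous section. The \emph{signature} of $w\in F^*$ is the vector in $\F_2^d$ whose $x$th coordinate is $1$ exactly when $\sigma_xw<0$. For $x\in\F_p^*$ put $b(x)=1$ if $\sin(2\pi x/p)<0$, and $b(x)=0$ otherwise. Let $B$ be the $d\times d$ matrix with rows $(b(tx))_{1\le x\le d}$, where $t=-1,2,3,\dots,d$. Its rows are the signatures of the units $(\zeta^t-\zeta^{-t})/(\zeta-\zeta^{-1})$. The next lemma follows from the known evaluation of the Demjanenko determinant~\cite{H}, which we include for completeness.

\begin{lemma}\label{l:corank}
If $B$ has rank $d-\rho$ over $\F_2$, then $2^\rho$ divides $h_p^-$.
\end{lemma}

\begin{proof}
Let $\Delta=\det\big((-1)^{b(tx)}\big)_{1\le t,x\le d}$. Subtracting the first row from the others gives $\Delta=(-2)^{d-1}\det B$. In the basis of odd characters $\chi$ modulo $p$ we find
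\[
\pm\Delta=\prod_\chi\sum_{x=1}^d\chi(x)=\prod_\chi(\bar\chi(2)-2)B_{1,\chi},
\]
where $B_{1,\chi}$ is the generalized Bernoulli number. Since $h_p^-=2p\prod_\chi(-B_{1,\chi}/2)$ by~\cite[Theorem 4.17]{W}, it follows that $p\det B=\pm h_p^-\prod_\chi(2-\chi(2))$. The last product is an odd integer, and $2^\rho$ divides $\det B$.
\end{proof}

We also need an estimate which follows from the work of Deligne and Katz by standard arguments. Fisher~\cite{F} used the same circle of ideas to show that Kloosterman sums are distinct, and we follow the set-up of~\cite{GLT}. Write $S_k(\vartheta)=\sin((k+1)\vartheta)/\sin\vartheta$.

\begin{lemma}\label{l:ST}
Let $a_1,\dots,a_m\in\F_{p^f}^*$ be such that the $mf$ elements $a_j^{p^l}$, $0\le l<f$, are distinct. For $x\in\F_p^*$ define $\vartheta_j(x)\in[0,\pi]$ by $-K_{p^f}(a_jx^2)=2p^{f/2}\cos\vartheta_j(x)$. If $k_1,\dots,k_m\ge0$ are not all zero and $z\in\F_p$, then
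\[
\Big|\sum_{x\in\F_p^*}\zeta^{zx}\prod_{j=1}^mS_{k_j}(\vartheta_j(x))\Big|\le\sqrt p\,\prod_{j=1}^m(k_j+1)^f.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the rank two Kloosterman sheaf on $\mathbb G_m/\F_p$, normalized to have weight $0$. It is tame at $0$, its slopes at $\infty$ are $1/2$, and its geometric monodromy group is $SL_2$ \cite[Theorems 4.1.1 and 11.1]{K1}. Its translates by distinct elements of $\overline\F_p^{\,*}$ are not isomorphic up to rank one twists \cite[Section 5]{GLT}. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{K2}, the geometric monodromy group of a direct sum of distinct translates is therefore the full product of copies of $SL_2$. This group is connected, so it is unchanged by pulling back along $x\mapsto x^2$.

Let $\mathcal G$ be the tensor induction from $\F_{p^f}$ to $\F_p$ of
\[
\bigotimes_j\Sym^{k_j}[x\mapsto a_jx^2]^*\mathcal K
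\]
(see~\cite[Section 3]{GLT}). Its trace at $x\in\F_p^*$ is $\prod_jS_{k_j}(\vartheta_j(x))$, and geometrically it is $\bigotimes_{j,l}\Sym^{k_j}[x\mapsto a_j^{p^l}x^2]^*\mathcal K$. Thus $\mathcal G$ is geometrically irreducible of rank $\prod_j(k_j+1)^f>1$. It is pure of weight $0$ and tame at $0$, and its slopes at $\infty$ are at most $1$. The same holds for its twist by the Artin--Schreier sheaf with trace $\zeta^{zx}$. For this twist $H_c^0=H_c^2=0$, and by the Euler--Poincar\'e formula $\dim H_c^1$ is at most the rank. The trace formula and Deligne's theorem~\cite{D} give the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Suppose that there are counterexamples for infinitely many primes $p$ satisfying the hypothesis, and let $p\to\infty$ through these primes. By Lemma~\ref{l:corank}, $2^\rho\le p^C$.

We first show that $r\le5$. Let $y=(1+\zeta)^{-1}$. Then $y=-(\zeta+\zeta^3+\dots+\zeta^{p-2})$, so that
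\[
\sigma_t^{-1}y=-\sum_{x\in\F_p^*}b(tx)\zeta^{2x}.
\]
Hence the conjugates of $y$ span a subspace of $\Z[\zeta]/2$ of dimension at least $d-\rho$. The map $w\mapsto w+w^2$ on $\Z[\zeta]/2$ is linear, commutes with the $\sigma_t$, and sends $y$ to $\eta_1^{-1}$. The dimension of its kernel is the number of primes above $2$, which is at most $2d/\log_2p$. By Lemma~\ref{l:relation}, $\Gamma$ maps onto the span of the $\eta_t^{-1}$ in $\cO/2$. So for large $p$,
\[
R\ge d-C\log_2p-2d/\log_2p\ge0.95d,
\]
and Lemma~\ref{l:key} gives $r\le5$.

Next we use the orthogonality of signatures which goes back to~\cite{AF}. By~\eqref{e:cong}, the unit $v=u/\eta_2$ is congruent to $1$ modulo $4$. So $F(\sqrt v)/F$ is unramified at all finite primes, and the Hilbert symbol $(v,w)$ is trivial at these primes for every unit $w$. By the product formula, the signature of $v$ is orthogonal to the rows of $B$. The same is true of each $\sigma_tv$. Thus all their signatures lie in a space with $2^\rho\le p^C$ elements.

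Let $m_0=\lfloor C\rfloor+1$. For large $p$ we have $\binom d{m_0}>p^C$, so two different $m_0$-element subsets of $G$ give products of conjugates of $v$ with the same signature. Their symmetric difference $T=\{t_1,\dots,t_m\}$ has $1\le m\le2m_0$, and $\prod_{t\in T}\sigma_tv$ is totally positive. In other words,
\begin{equation}\label{e:sign}
\prod_{t\in T}\sgn\sigma_{tx}u=\prod_{t\in T}\sgn\cos(4\pi tx/p)\qquad\text{for all }x\in\F_p^*.
\end{equation}

Let $\F_p(a)=\F_{p^f}$ and $a_j=t_j^2a$. Passing to a subsequence, we may assume that $r$, $f$ and $m$ do not depend on $p$. If $a_j^{p^l}=a_{j'}^{p^{l'}}$ with $0\le l,l'<f$, then $K_q(a_j)=K_q(a_{j'})$, that is, $\sigma_{t_j}A=\sigma_{t_{j'}}A$. By~\eqref{e:cong} this forces $j=j'$, and then $l=l'$. So Lemma~\ref{l:ST} applies. By the case $z=0$ and Weyl's criterion, the points $\vartheta(x)=(\vartheta_1(x),\dots,\vartheta_m(x))$ become equidistributed in $[0,\pi]^m$ for the product Sato--Tate measure $\mu$.

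By Theorem~\ref{t:Carlitz}, the left side of~\eqref{e:sign} is $\Phi(\vartheta(x))$, where
\[
\Phi(\vartheta)=\prod_{j=1}^m\sgn\cos(2r\vartheta_j/f).
\]
The function $\Phi$ is continuous almost everywhere, and it is not constant almost everywhere. The products $\prod_jS_{k_j}(\vartheta_j)$ form an orthonormal basis of $L^2(\mu)$, so we can fix a nonconstant such product $S$ with $\int\Phi S\,d\mu\ne0$. Then
\begin{equation}\label{e:limit}
\frac1{p-1}\sum_{x\in\F_p^*}\Phi(\vartheta(x))S(\vartheta(x))\longrightarrow\int\Phi S\,d\mu\ne0.
\end{equation}

On the other hand, each factor on the right of~\eqref{e:sign} equals $1$ on an arithmetic progression in $\F_p$ and $-1$ off it. The absolute values of its Fourier coefficients therefore have sum $O(\log p)$. Hence $\Phi(\vartheta(x))=\sum_{z\in\F_p}c_z\zeta^{zx}$ for $x\in\F_p^*$, with $\sum_z|c_z|=O((\log p)^m)$. By Lemma~\ref{l:ST}, the left side of~\eqref{e:limit} is then $O(p^{-1/2}(\log p)^m)$, a contradiction.
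\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} J.~V. Armitage and A. Fr\"ohlich, Classnumbers and unit signatures, \emph{Mathematika} 14 (1967), 94--98.

\bibitem{B} Yu.~F. Bilu, Catalan without logarithmic forms (after Bugeaud, Hanrot and Mih\u ailescu), \emph{J. Th\'eor. Nombres Bordeaux} 17 (2005), 69--85.

\bibitem{C} L. Carlitz, Kloosterman sums and finite field extensions, \emph{Acta Arith.} 16 (1969), 179--193.

\bibitem{CG} P. Charpin and G. Gong, Hyperbent functions, Kloosterman sums, and Dickson polynomials, \emph{IEEE Trans. Inform. Theory} 54 (2008), 4230--4238.

\bibitem{D} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem{E} P. Erd\H os, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function, \emph{Quart. J. Math.} 6 (1935), 205--213.

\bibitem{F} B. Fisher, Distinctness of Kloosterman sums, \emph{Contemp. Math.} 133 (1992), 81--102.

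\bibitem{FKS} N. Freitas, A. Kraus and S. Siksek, Local criteria for the unit equation and the asymptotic Fermat's Last Theorem, \emph{Proc. Natl. Acad. Sci. USA} 118 (2021).

\bibitem{GLT} X. Guo, C. Lin and C. Tang, Matrix Kloosterman sums and product-trace estimates for semisimple algebras, arXiv:2607.23275.

\bibitem{H} F. Hazama, Demjanenko matrix, class number, and Hodge group, \emph{J. Number Theory} 34 (1990), 174--177.

\bibitem{Hua} L.-K. Hua, On the least solution of Pell's equation, \emph{Bull. Amer. Math. Soc.} 48 (1942), 731--735.

\bibitem{K1} N.~M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Princeton Univ. Press, 1988.

\bibitem{K2} N.~M. Katz, \emph{Exponential Sums and Differential Equations}, Princeton Univ. Press, 1990.

\bibitem{KRV} K. Kononen, M. Rinta-aho and K. V\"a\"an\"anen, On integer values of Kloosterman sums, \emph{IEEE Trans. Inform. Theory} 56 (2010), 4011--4013.

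\bibitem{LM} P. Lison\v ek and M. Moisio, On zeros of Kloosterman sums, \emph{Des. Codes Cryptogr.} 59 (2011), 223--230.

\bibitem{M} M. Moisio, On certain values of Kloosterman sums, arXiv:0903.4419.

\bibitem{O} T. Okada, On an extension of a theorem of S. Chowla, \emph{Acta Arith.} 38 (1981), 341--345.

\bibitem{Sch} A. Schinzel, On the product of the conjugates outside the unit circle of an algebraic number, \emph{Acta Arith.} 24 (1973), 385--399.

\bibitem{S} I.~E. Shparlinski, On the values of Kloosterman sums, \emph{IEEE Trans. Inform. Theory} 55 (2009), 2599--2601.

\bibitem{T} N. Triantafillou, There are no exceptional units in number fields of degree prime to $3$ where $3$ splits completely, \emph{Proc. Amer. Math. Soc. Ser. B} 8 (2021), 371--376.

\bibitem{W} L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
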